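\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Universal stability and bubbling\\ for the parallel surface fractional torsion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the fractional torsion function of $\Omega=G+B_R$, where $G$ is any bounded open subset of $\R^n$, $n\ge2$. If $\Omega$ is connected, we prove that its distance from a ball is at most $C\diam(\Omega)^2$ times the Lipschitz seminorm of $u/\max_{\partial G}u$ on $\partial G$, where $C$ depends \emph{only on $n$ and $s$}. For disconnected sets the estimate holds with one more explicit factor. We also prove an estimate in which the diameter does not appear: under a volume bound, almost solutions are unions of distant almost balls, and we find the sharp rates for their shapes and their separation. The estimates are uniform as $R\to0$ and carry over to the fractional Serrin problem. The proofs replace moving planes by moving spheres whose curvature is proportional to the deficit.
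\end{abstract}

\section{Introduction}

Let $n\ge2$ and $s\in(0,1)$. This paper concerns an overdetermined problem for the operator
\[
(-\Delta)^su(x):=c_{n,s}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\]
where $c_{n,s}>0$ is the usual normalization. Given a nonempty bounded open set $G\subset\R^n$ and $R>0$, we put
\[
\Omega:=G+B_R=\{x\in\R^n:\dist(x,G)<R\}
\]
and denote by $u$ the weak solution of
\begin{equation}\label{torsion}
\begin{cases}(-\Delta)^su=1&\text{in }\Omega,\\ u=0&\text{in }\R^n\setminus\Omega.\end{cases}
\end{equation}
The parallel surface problem asks what can be said about $\Omega$ when $u$ is constant, or nearly constant, on $\partial G$. The two quantities to be compared are
\[
[u]_{\partial G}:=\sup_{x,y\in\partial G,\ x\ne y}\frac{|u(x)-u(y)|}{|x-y|}
\]
and
\[
\rho(\Omega):=\inf\{r_2-r_1:\ B_{r_1}(p)\subset\Omega\subset B_{r_2}(p)\text{ for some }p\in\Omega\}.
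\]

For local operators, symmetry goes back to \cite{MS10,Sha12,CMS15}, and a linear stability estimate was proved in \cite{CMS16}. For \eqref{torsion}, Ciraolo, Dipierro, Poggesi, Pollastro and Valdinoci \cite[Theorem~1.2]{CDPPV23} showed that
\begin{equation}\label{old}
\rho(\Omega)\le C\big(n,s,R,\diam(\Omega)\big)\,[u]_{\partial G}^{\frac1{s+2}}
\end{equation}
when $\partial G\in C^1$ and $\partial\Omega\in C^2$. Dipierro, Poggesi, Thompson and Valdinoci \cite{DPTV24} extended \eqref{old} to semilinear equations. They also raised the exponent to $\alpha/(1+\alpha(s+1))$ for domains of class $C^\alpha$, $\alpha>1$, and showed that it cannot exceed $1$.

Whatever the exponent, an estimate of the form \eqref{old} leaves two questions open. First, the constants in \cite{CDPPV23,DPTV24} contain high powers of $\diam(\Omega)/R$, so one would like to know what happens for large sets, or for surfaces close to $\partial\Omega$. Second, two remote balls show that the diameter cannot be dropped from \eqref{old}, see \cite[Section~7]{CDPPV23}, so one would like to know whether remote balls are the only obstruction. We answer both questions.

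We write $D$ for the diameter of $\Omega$, $r$ for its inradius, and
\[
g:=\sup\{\dist(\Omega',\Omega\setminus\Omega'):\ \emptyset\ne\Omega'\subsetneq\Omega\}
\]
for its widest gap. Thus $R\le r\le D$ and $g\le D$, while $g=0$ if $\Omega$ is connected. Our first result reads as follows.

\begin{theorem}\label{thm1}
Let $G\subset\R^n$ be a nonempty bounded open set, $R>0$, $\Omega:=G+B_R$, and let $u$ solve \eqref{torsion}. Then
\begin{equation}\label{main}
\rho(\Omega)\le C\,D^2\Big(1+\frac gr\Big)^{n+2s}\frac{[u]_{\partial G}}{\max_{\partial G}u}
\qquad\text{and}\qquad \max_{\partial G}u\ge\frac{(Rr)^s}{C},
\end{equation}
where $C$ depends only on $n$ and $s$. In particular, if $\Omega$ is connected, then
\begin{equation}\label{connected}
\rho(\Omega)\le C(n,s)\,\diam(\Omega)^2\,\frac{[u]_{\partial G}}{\max_{\partial G}u}.
\end{equation}
\end{theorem}

No regularity or smallness is assumed, and the estimates are scale invariant. Since $\rho(\Omega)\le D$, they imply \eqref{old}. Examples show that the exponent $1$ of the deficit, the resulting factor $R^{-s}$, the power $2$ of the diameter and the power $n+2s$ of the gap are each optimal. Moreover, the Lipschitz seminorm cannot be weakened to a H\"older one.

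Our second result does not involve the diameter.

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, let $\Omega_1,\Omega_2,\dots$ be the connected components of $\Omega$. Suppose that $|\Omega|\le V$ and that $u\ge\theta R^s$ on $\partial G$, with $\theta>0$. Then
\begin{equation}\label{bubbling}
\max_j\rho(\Omega_j)+\max_{i\ne j}\frac1{\big(1+\dist(\Omega_i,\Omega_j)\big)^{n+2s+1}}\le C\,\frac{[u]_{\partial G}}{R^s},
\end{equation}
where $C$ depends only on $n$, $s$, $V$ and $\theta$.
\end{theorem}

There are finitely many components, since each contains a ball of radius $R$; the second term in \eqref{bubbling} is absent if there is only one. One can always take $\theta=\gamma_{n,s}R^s$, with $\gamma_{n,s}$ as in Section~\ref{sec:growth}, and then $C$ depends only on $n$, $s$, $R$ and $|\Omega|$. So, among sets of bounded volume, the ``approximate bubbling'' observed in \cite{CDPPV23} is the only way in which closeness to one ball can fail. Both rates in \eqref{bubbling} are optimal, and the volume bound is needed. Closeness to unions of balls is known for the classical Serrin problem \cite{BNST08}, where the balls may touch. Here the nonlocal interaction forces them apart.

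Letting $R\to0$ we obtain the same two results for the fractional Serrin problem of Fall and Jarohs \cite{FJ15}. Its stability was established in \cite{DPTV26}, with exponent $1/(s+2)$ and a constant depending on the diameter and on the radius of the interior sphere condition. Unlike \cite{DPTV24,DPTV26}, we treat only the torsion equation and $n\ge2$.

\medskip
The proofs compare $u$ with its Kelvin transforms in spheres of a fixed large radius $a$. The conformal factor produces a gain of order $1/a$ on $\partial G$. If this exceeds the deficit, the reflected cap never touches $\partial G$, and no Hopf or corner lemma is needed. The price is an error of order $1/a$ in the equation, so the spheres stop only where $u$ is almost symmetric. We move all the spheres at once, and the extremality of the first one that stops forces $u$ to be almost radially decreasing near a point. This isolates a bounded piece of $\Omega$ and leads to the factor $D^2$.

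Moving spheres were used for $(-\Delta)^s$ in \cite{FW12,CLZ17} to prove nonexistence and classification results. Our maximum principle adapts the energy argument of \cite{FJ15}, and weighted integrals of antisymmetric functions appear in the maximum principles of \cite{DPTV24}. Reflection in all the hyperplanes that miss a given ball was used in \cite{FK14}, and the passage from parallel surfaces to Serrin's problem was studied for $s=1$ in \cite{CMV15}.

\medskip
The plan of the paper is the following. Section~\ref{sec:growth} contains two growth estimates and Section~\ref{sec:mp} a maximum principle. The spheres are moved in Section~\ref{sec:spheres}, and the critical one is studied in Section~\ref{sec:mono}. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:stab}. Section~\ref{sec:ex} gives the examples and Section~\ref{sec:gen} two extensions. Two elementary computations are deferred to Appendix~\ref{app}.

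\section{Growth estimates}\label{sec:growth}

Throughout, $N:=n+2s$. A constant is \emph{universal} if it depends only on $n$ and $s$. Unless stated otherwise, $C$ and $c$ are positive universal constants, and $C_K$ may also depend on $K$. We set
\[
\cE(v,\varphi):=\frac{c_{n,s}}2\iint\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^N}\,dx\,dy,
\]
and $H^s_0(\Omega)$ is the space of functions in $H^s(\R^n)$ that vanish a.e.\ outside $\Omega$. A function $u\in H^s_0(\Omega)$ solves $(-\Delta)^su=f$ in $\Omega$ if $\cE(u,\varphi)=\int f\varphi$ for all $\varphi\in H_0^s(\Omega)$. If $f$ is smooth in $\Omega$ and $1\le f\le2$, the solution is bounded, and it is smooth and positive in $\Omega\supset\overline G$.

In this section $u$ solves \eqref{torsion}. The torsion function and the Poisson kernel of a ball $B=B_\sigma(y)$ are (see \cite{Buc16})
\[
\psi_B(x)=\gamma_{n,s}(\sigma^2-|x-y|^2)_+^s,\qquad
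P_B(x,\xi)=\gamma_{n,s}'\Big(\frac{\sigma^2-|x-y|^2}{|\xi-y|^2-\sigma^2}\Big)^s\frac1{|x-\xi|^n},
\]
with universal $\gamma_{n,s},\gamma'_{n,s}>0$. For every ball $B$ and $x\in B$,
\begin{equation}\label{poisson}
u(x)\le\psi_B(x)+\int_{\R^n\setminus B}P_B(x,\xi)u(\xi)\,d\xi,\quad\text{with equality if }B\subset\Omega.
\end{equation}
Indeed, the right-hand side is the solution $v\ge0$ of $(-\Delta)^sv=1$ in $B$ with exterior datum $u$, and $(u-v)^+$ is a test function for both equations.

Let $T(y,\sigma):=\int_{|\xi-y|>\sigma}u(\xi)|\xi-y|^{-N}d\xi$. Averaging \eqref{poisson} over the balls $B_\varrho(y)$, $2\sigma<\varrho<3\sigma$, gives
\begin{equation}\label{upper}
u\le C\sigma^{2s}\big(1+T(y,\sigma)\big)\quad\text{in any ball }B_\sigma(y).
\end{equation}
The equality case gives $u\ge\psi_B$ and
\begin{equation}\label{lower}
u\ge c\big(1+T(y,\sigma)\big)\psi_B\quad\text{if }B=B_\sigma(y)\subset\Omega.
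\end{equation}

\begin{lemma}\label{lem:up}
Suppose that $u\le R^s$ on $\partial G$. Then every $x\in\Omega$ lies in a ball $B_\sigma(y)\subset\Omega$ with $\sigma\le C$ and $u(x)\le C\sigma^s$. In particular, $u\le C$ and $r\le C$.
\end{lemma}

\begin{proof}
Let $p$ be a point of $\partial G$ nearest to $x$. If $x\in G$, take $y:=x$ and $\sigma:=|x-p|+R$. Otherwise take $y:=p$ and $\sigma:=R$. In both cases $x\in B_\sigma(y)\subset\Omega$ and $\sigma^2-|p-y|^2\ge R\sigma$. Evaluating \eqref{lower} at $p$ we find $1+T(y,\sigma)\le C\sigma^{-s}$. Hence $\sigma\le C$, and $u(x)\le C\sigma^s$ by \eqref{upper}. Finally, $\gamma_{n,s}r^{2s}\le\sup u$.
\end{proof}

\begin{lemma}\label{lem:low}
Suppose that $u\ge\theta R^s$ on $\partial G$ and $u\le\Lambda$ in $\R^n$. If $\dist(y,\Omega)=1$, then
\[
\int_{B_3(y)}u\ge c(n,s,\theta,\Lambda)>0.
\]
\end{lemma}

\begin{proof}
There is a unit vector $e$ with $p:=y+(1+R)e\in\partial G$. Let $\sigma\in(0,1)$, to be chosen in terms of $n,s,\theta,\Lambda$. If $R\ge\sigma$, the ball $B:=B_\sigma(y+(1+\sigma)e)$ lies in $\Omega\cap B_3(y)$, and we conclude from $u\ge\psi_B$.

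Let $R<\sigma$. Translate so that $y+(1-\sigma)e=0$, and put $T:=T(0,\sigma)$. Then $B_\sigma\cap\Omega=\emptyset$ and $|p|=\sigma+R$. Take $\chi\in C_c^\infty(B_{8\sigma};[0,1])$ with $\chi=1$ in $B_{6\sigma}$. By \eqref{upper} and the equation,
\[
\chi u\le C\sigma^{2s}(1+T)\ \text{ in }\R^n,\qquad(-\Delta)^s(\chi u)\le C(1+T)\ \text{ in }\Omega\cap B_{4\sigma}.
\]
By \cite[Lemma~2.6]{RS14} there is a continuous $\varphi\in H^s_{\rm loc}(\R^n)$ such that $\varphi=0$ in $B_1$, $1\le\varphi\le C$ outside $B_4$, and
\[
(-\Delta)^s\varphi\ge1,\qquad0\le\varphi\le C(|x|-1)^s\qquad\text{in }B_4\setminus\overline{B_1}.
\]
By comparison, $\chi u\le C\sigma^{2s}(1+T)\varphi(\cdot/\sigma)$. At the point $p$ this gives
\[
\theta\le C\sigma^s(1+T)\le C\sigma^s\Big(1+\Lambda+\sigma^{-N}\int_{B_3(y)}u\Big).
\]
We choose $\sigma$ so that $C\sigma^s(1+\Lambda)\le\theta/2$.
\end{proof}

\section{A quantitative maximum principle}\label{sec:mp}

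Fix a radius $a>0$. For a centre $z\in\R^n$ we set
\begin{align*}
&h_z(x):=|x-z|-a&&\text{the signed distance from }\partial B_a(z),\\
&E_z:=\{h_z>0\}&&\text{the exterior of the sphere},\\
&x^*=I_z(x):=z+a^2\frac{x-z}{|x-z|^2}&&\text{the inversion in the sphere},\\
&v^*(x):=\Big(\frac a{|x-z|}\Big)^{n-2s}v(x^*)&&\text{the Kelvin transform of }v,
\end{align*}
and $J_z(x):=(a/|x-z|)^N$. We omit $z$ when it is clear from the context. For $x\in E$ we have $h(x)\le|x-x^*|\le2h(x)$ and $0\le1-J(x)\le Nh(x)/a$. We shall use the identities
\begin{gather}
|x^*-y^*|=\frac{a^2|x-y|}{|x-z|\,|y-z|},\label{inv1}\\
\frac{|y-z|^2}{a^2}|x-y^*|^2=|x-y|^2+\frac{(|x-z|^2-a^2)(|y-z|^2-a^2)}{a^2},\label{inv2}\\
\int v(y)\phi(y)\,dy=\int v^*(y)J(y)\phi(y^*)\,dy.\label{inv3}
\end{gather}
For $v\in C_c^\infty(\R^n\setminus\{z\})$ one has $(-\Delta)^sv^*(x)=J(x)\big((-\Delta)^sv\big)(x^*)$, see \cite[Proposition~A.1]{RS14}. By \eqref{inv3} and density, the Kelvin transform preserves $\cE$ on functions of $H^s(\R^n)$ with compact support in $\R^n\setminus\{z\}$.

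Given $u$, we put $w_z:=u^*-u$. The asymmetry of $u$ seen from a point $x\in\overline{E_z}$ is measured by
\[
A_z(x):=\int_{E_z}\frac{h_z(y)\,w_z^+(y)}{|x-y|^N\big(|x-y|^2+4h_z(x)h_z(y)\big)}\,dy\in[0,+\infty].
\]

\begin{lemma}\label{lem:mp}
Let $u\in H_0^s(\Omega)$ solve $(-\Delta)^su=f$ in $\Omega$, where $1\le f\le2$ and $[f]_\Omega\le1/a$. Suppose that $z\notin\overline\Omega$ and $I_z(\Omega\cap E_z)\subset\Omega$. Then either $w_z\ge0$ a.e.\ in $E_z$, or $A_z(x)\le C/a$ for some $x\in\Omega\cap E_z$.
\end{lemma}

\begin{proof}
The function $\tilde w:=|x-z|^{(n-2s)/2}w$ lies in $H^s(\R^n)$, has compact support in $\R^n\setminus\{z\}$, and is odd under $I$. The even extension of $\tilde w|_E$ also lies in $H^s(\R^n)$, because \eqref{inv2} gives $|x-y^*|\ge a|x-y|/|y-z|$ for $x,y\in E$. Adding the two, we see that $w\one_E\in H^s(\R^n)$. Hence $\zeta:=w^+\one_E$ and $\varphi:=w^-\one_E$ lie in $H^s(\R^n)$, and $w=\zeta-\zeta^*-\varphi+\varphi^*$.

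Since $u\ge0$, the function $\varphi$ vanishes outside $\Omega\cap E$. So both $\varphi$ and $\varphi^*$ belong to $H_0^s(\Omega)$, and
\begin{equation}\label{mp1}
\cE(w,\varphi)=\cE(u,\varphi^*)-\cE(u,\varphi)=\int\varphi(x)\big(J(x)f(x^*)-f(x)\big)dx\ge-\frac{2N+2}a\int\varphi h.
\end{equation}
If $v\ge0$ and $v\varphi=0$, then $\cE(v,\varphi)=-c_{n,s}\iint\varphi(x)v(y)|x-y|^{-N}dx\,dy$. Applying this to $v=\varphi^*,\zeta,\zeta^*$ and using \eqref{inv3}, we get
\[
\cE(w,\varphi)\le\cE(\zeta-\zeta^*,\varphi)=-c_{n,s}\int_E\int_E\varphi(x)\zeta(y)\Big(\frac1{|x-y|^N}-\frac{J(y)}{|x-y^*|^N}\Big)dy\,dx.
\]
By \eqref{inv2} and $N\ge2$, the last bracket is at least
\[
\frac1{|x-y|^N}-\frac1{(|x-y|^2+4h(x)h(y))^{N/2}}\ge\frac{4h(x)h(y)}{|x-y|^N(|x-y|^2+4h(x)h(y))}.
\]
Together with \eqref{mp1}, this gives $\int\varphi hA\le(C/a)\int\varphi h$, and the alternative follows.
\end{proof}

\section{Moving spheres method}\label{sec:spheres}

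In this section $\Omega=G+B_R$, and $u\in H^s_0(\Omega)$ solves $(-\Delta)^su=f$, with $f$ smooth in $\Omega$ and $1\le f\le2$. A nonconstant $f$ will be needed for Theorem~\ref{thm2}. We choose the origin so that $\int xu(x)\,dx=0$. Then $\Omega\subset B_D$ and, by comparison, $\int u\le CD^N$. We assume that
\begin{equation}\label{hyp}
a\ge C_*D,\qquad[f]_\Omega\le\frac1a,\qquad[\log u]_{\partial G}\le\frac{n-2s}{5a},
\end{equation}
where $C_*\ge1000$ is a universal constant, large enough for Lemma~\ref{lem:tilt} to hold.

We call a centre $z$ \emph{admissible} if $w_z\ge0$ a.e.\ in $E_z$. The admissible centres form a closed set, since $w_{z_k}\to w_z$ in $L^1_{\rm loc}(E_z)$ when $z_k\to z$. This set contains $\overline{B_{a-D}}$, since $\Omega\cap E_z=\emptyset$ for such $z$. We define the \emph{critical value}
\[
t:=\min\big\{t'\in[0,D]:\ \text{every }z\in\overline{B_{a-t'}}\text{ is admissible}\big\}.
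\]

We shall use the following \emph{sliding property}. Let $|z|\le a-t$, and let $p$ and $p'\in\overline{B_D}$ lie on a ray from $z$ with direction $\nu$, with $|p-z|\le|p'-z|$ and $|p-z|\,|p'-z|\ge a^2$. Then
\begin{equation}\label{slide}
\text{there is $z'$ on this ray with }|z'|\le a-t,\quad h_{z'}(p')\ge0,\quad I_{z'}(p')=p.
\end{equation}
To see this, move $z'$ from $z$ towards $p$ until $|p-z'|\,|p'-z'|=a^2$. Along the way $|p'-z'|\ge a$, so $z'\cdot\nu=p'\cdot\nu-|p'-z'|<0$ and $|z'|$ decreases.

The next lemma says that the procedure never stops because of a contact of the boundaries.

\begin{lemma}\label{lem:incl}
There is $\epsilon>0$ such that $I_z(\Omega\cap E_z)\subset\Omega$ whenever $|z|\le a-t+\epsilon$.
\end{lemma}

\begin{proof}
The map equal to $I_z$ in $E_z$ and to the identity elsewhere is $1$-Lipschitz. If it sends $G$ into $G$, it sends $\Omega$ into $\Omega$. So it suffices to prove the lemma with $G$ in place of $\Omega$.

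If this fails, there are $z_k\to z\in\overline{B_{a-t}}$ and $x_k\in G\cap E_{z_k}$ with $I_{z_k}(x_k)\notin G$. On the ray from $z_k$ through $x_k$, let $(p_k,p_k')$ be the maximal open segment in $G$ containing $x_k$, with $p_k$ the endpoint nearer to $z_k$. Then $p_k,p_k'\in\partial G$ and $|p_k-z_k|\,|p_k'-z_k|\ge a^2$. By \eqref{hyp},
\begin{equation}\label{chord}
\frac{\log u(p_k)-\log u(p_k')}{|p_k-p_k'|}\le\frac{n-2s}{5a}.
\end{equation}
Along a subsequence, $p_k\to p$, $p_k'\to p'$, and the directions of the rays converge to some $\nu$. Let $z'$ be the admissible centre given by \eqref{slide}. If $x$ and $x^*=I_{z'}(x)$ lie in $\Omega$ and $\lambda:=|x-z'|/a\in(1,2]$, then $u(x^*)\ge\lambda^{n-2s}u(x)$, and so
\begin{equation}\label{gain}
\frac{\log u(x^*)-\log u(x)}{|x^*-x|}\ge\frac{(n-2s)\log\lambda}{2a(\lambda-1)}\ge\frac{n-2s}{4a}.
\end{equation}
If $p\ne p'$, we take $x=p'$ and contradict the limit of \eqref{chord}. If $p=p'$, then $p\in\partial B_a(z')$, and letting $x\to p$ along the ray in \eqref{gain} gives $-\partial_\nu\log u(p)\ge(n-2s)/(4a)$. This again contradicts the limit of \eqref{chord}, as $\log u$ is $C^1$ near $p$.
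\end{proof}

Lemma~\ref{lem:incl} and \eqref{slide} imply that, for $|z|\le a-t$,
\begin{equation}\label{star}
x\in\Omega\quad\Longrightarrow\quad[z,x]\cap E_z\subset\Omega.
\end{equation}
We also note that for $x\ne y$ there is exactly one centre $z=z(x,y)$ with $x\in E_z$ and $I_z(x)=y$. With $d:=|x-y|$, it is $z=\frac{x+y}2-\sqrt{a^2+d^2/4}\,\frac{x-y}d$, and therefore
\begin{equation}\label{centre}
a^2-|z(x,y)|^2=\sqrt{a^2+\frac{d^2}4}\ \frac{|x|^2-|y|^2}{d}-\frac{|x|^2+|y|^2}2.
\end{equation}

\begin{proposition}\label{prop:sweep}
Assume \eqref{hyp} and let $\mu:=2t+D^2/a$.
\begin{itemize}
\item[(i)] We have $\rho(\Omega)\le4\mu$. If $\Omega$ is disconnected, then $D\le4\mu$.
\item[(ii)] If $t>0$, there are $z_0$ with $|z_0|=a-t$ and $x_0\in\overline\Omega\cap\overline{E_{z_0}}$ such that $A_{z_0}(x_0)\le C/a$.
\item[(iii)] We have $\mu\int u\le CD^{N+2}/a$.
\end{itemize}
\end{proposition}

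\begin{proof}
(i) Let $x\in\Omega$ and $y\ne x$ satisfy $|x|^2-|y|^2\ge\mu|x-y|$. By \eqref{centre}, $a^2-|z(x,y)|^2\ge a\mu-D^2=2at$. Hence $|z(x,y)|\le a-t$, and $y\in\Omega$ by Lemma~\ref{lem:incl}. This applies if $|y|\le|x|-\mu$, and also if $|x|\ge\mu$ and $y\in[0,x)$. Let $\varrho:=\sup_\Omega|x|$. If $\varrho>2\mu$, it follows that $B_{\varrho-\mu}\subset\Omega\subset B_\varrho$ and that $\Omega$ is star-shaped. Otherwise $\rho(\Omega)\le D\le2\varrho\le4\mu$.

(ii) By the minimality of $t$, there are non-admissible centres $z_k\to z_0$ with $|z_0|=a-t$. For large $k$, Lemmas~\ref{lem:incl} and~\ref{lem:mp} give $x_k\in\Omega\cap E_{z_k}$ with $A_{z_k}(x_k)\le C/a$. Along a subsequence $x_k\to x_0$ and $w_{z_k}\to w_{z_0}$ a.e.\ in $E_{z_0}$. We conclude by Fatou's lemma.

(iii) Since $\int u\le CD^N$, we may assume $t>0$. We work with the centre $z_0$. As $|h|\le2D$ in $\Omega$, the function $w$ is supported in $\overline{B_{6D}}$, so (ii) gives $\int_Ehw\le CD^{N+2}/a$. Using in turn \eqref{inv3}, the convexity of $\lambda\mapsto\lambda^{-N/2}$ and the choice of the origin,
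\begin{align*}
\frac Na\int_Ehw&\ge\int_E(1-J)w=\int_{\R^n}(J-1)u\\
&\ge\frac N2\int_{\R^n}\Big(1-\frac{|y-z_0|^2}{a^2}\Big)u(y)\,dy\ge\frac{N(at-D^2)}{2a^2}\int u.
\end{align*}
Thus $(t-D^2/a)\int u\le CD^{N+2}/a$, and (iii) follows.
\end{proof}

\begin{corollary}\label{cor:rough}
Without assuming \eqref{hyp}, we have
\[
\rho(\Omega)\le\frac{CD^{N+2}}{\int u}\big([\log u]_{\partial G}+[f]_\Omega\big).
\]
If $\Omega$ is disconnected, the right-hand side also bounds $D$.
\end{corollary}

\begin{proof}
Take any $\delta>[\log u]_{\partial G}+[f]_\Omega$ and put $a:=\min\{1,(n-2s)/5\}/\delta$. If $a\ge C_*D$, use Proposition~\ref{prop:sweep}. Otherwise $\rho(\Omega)\le D\le CD^2\delta\le CD^{N+2}\delta/\int u$.
\end{proof}

\section{Almost monotonicity near the critical sphere}\label{sec:mono}

To pass from the power $D^{N+2}$ to $D^2$ we use the extremality of $z_0$. In this section we assume \eqref{hyp} and
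\begin{equation}\label{norm}
f=1,\qquad t>0,\qquad\tfrac12R^s\le u\le R^s\ \text{ on }\partial G.
\end{equation}
In particular $u\le C$, by Lemma~\ref{lem:up}. The points $z_0$ and $x_0$ are those of Proposition~\ref{prop:sweep}(ii). Unless another centre is specified, $h$, $E$, $w$ and $m^*$ refer to $z_0$. We set
\[
\kappa:=\frac Da,\qquad q:=-t\frac{z_0}{|z_0|},\qquad\nu(m):=\frac{m-z_0}{|m-z_0|},
\]
so that $q$ is the point where the critical sphere $\partial B_a(z_0)$ touches $\partial B_t$.

Fix a radially nonincreasing $\eta\in C_c^\infty(B_1;[0,1])$ with $\eta=1$ in $B_{1/2}$, and consider the local mass
\[
F_\tau(m):=\int u\,\eta_m,\qquad\text{where }\eta_m(y):=\eta\Big(\frac{y-m}\tau\Big).
\]
We shall show that, near $x_0$, this mass almost decreases as $m$ moves away from $q$.

\begin{lemma}\label{lem:refl}
Let $K\ge1$, $1/K\le\tau\le D$ and $m\in B_{10D}$. If $|z|\le a-t$ and $m\in E_z$, then
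\begin{equation}\label{refl1}
F_\tau(m)\le F_\tau(I_z(m))+C_K\frac{h_z(m)+\tau}a\,\tau^N.
\end{equation}
If $m\in E$ and $|m-x_0|\le K\tau$, then
\begin{equation}\label{refl2}
F_\tau(m^*)\le F_\tau(m)+C_K\frac{h(m)+\tau}a\,\tau^N.
\end{equation}
\end{lemma}

\begin{proof}
We first work with a general centre $z$ as in \eqref{refl1}. Let $\beta:=(h(m)+\tau)/a\le11\kappa$. Note that $|w|\le C$ and $\tau^n\le C_K\tau^N$.

If $y\in B_\tau(m)$ or $y^*\in B_\tau(m^*)$, then $|y-z|/a=1+O(\beta)$, and \eqref{inv1} gives $|y^*-m^*|=(1+O(\beta))|y-m|$. Hence $|J(y)\eta_{m^*}(y^*)-\eta_m(y)|\le C\beta\one_{B_{2\tau}(m)}(y)$. By \eqref{inv3} and $w^*=-w$,
\[
F_\tau(m^*)-F_\tau(m)=\int w\,\eta_m+O(\beta\tau^n)=\int_Ew\,\Phi+O(\beta\tau^n),
\]
where $\Phi(y):=\eta_m(y)-J(y)\eta_m(y^*)$.

If $y\in E$ and $y^*\in B_\tau(m)$, then $|y-z|/a\le1+2\beta$, and \eqref{inv2} gives $|y-m|\le(1+2\beta)|y^*-m|$. Since $\eta$ is radially nonincreasing and $|y-y^*|\le2h(y)$, we obtain
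\[
-C\beta\one_{B_{2\tau}(m)}\le\Phi\le C\big(\beta+\min\{1,h/\tau\}\big)\one_{B_\tau(m)}\quad\text{in }E.
\]
As $w\ge0$ in $E$, the lower bound proves \eqref{refl1}.

Now let $z=z_0$ and $|m-x_0|\le K\tau$. For $y\in E\cap B_\tau(m)$ we have $|x_0-y|\le(K+1)\tau$, and $h(x_0)\le h(m)+K\tau$. Therefore
\[
\frac{h(y)}{|x_0-y|^N\big(|x_0-y|^2+4h(x_0)h(y)\big)}\ge\frac{\min\{1,h(y)/\tau\}}{C_K\,\tau^N(h(m)+\tau)}.
\]
So the bound $A(x_0)\le C/a$ gives $\int_{E\cap B_\tau(m)}w\min\{1,h/\tau\}\le C_K\beta\tau^N$, and the upper bound on $\Phi$ proves \eqref{refl2}.
\end{proof}

We call an oriented segment with unit direction $b$ \emph{outward} if it lies in $E\cap B_{10D}$ and $b\cdot(m-q)\ge|m-q|/10$ at each of its points $m$.

\begin{lemma}[Almost monotonicity]\label{lem:mono}
Let $K\ge1$ and $1/K\le\tau\le D$. Suppose that the segment from $\xi_0$ to $\xi_1$ is outward and lies in $\overline{B_{K\tau}(x_0)}\cap\{h\ge\tau/K\}$. Then
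\[
F_\tau(\xi_1)\le F_\tau(\xi_0)+C_K\,\kappa\,\tau^N.
\]
\end{lemma}

\begin{proof}
Let $h_0\in[\tau/K,10D]$ be the minimum of $h$ on the segment. Then $h+\tau\le C_Kh_0$ there. Divide the segment into $k\le1+C_K\tau D/h_0^2$ steps of length at most $c_1h_0^2/D$, with $c_1$ as in Lemma~\ref{lem:tilt}. For a step from $m$ to $\tilde m$, that lemma gives a centre $z$ with $|z|\le a-t$, $I_z(\tilde m)=m^*$ and $0<h_z(\tilde m)\le3h(m)$. Applying \eqref{refl1} at $\tilde m$ and \eqref{refl2} at $m$, we get
\[
F_\tau(\tilde m)\le F_\tau(m)+C_Kh_0\tau^N/a.
\]
We sum over the steps and use $kh_0\le C_KD$.
\end{proof}

The next lemma locates some mass to which Lemma~\ref{lem:mono} can be applied.

\begin{lemma}\label{lem:core}
There is a universal $\tau_0\in(0,1/2]$ such that the compact set $\Sigma:=\{p:B_{\tau_0}(p)\subset\Omega\}$ satisfies $\dist(y,\Sigma)\le10$ in each of the following cases:
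\[
\text{\rm(a) }\dist(y,\Omega)=1;\qquad\text{\rm(b) }\dist(y,\Omega)\le1\text{ and }h(y)\ge0.
\]
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:low}, $u\ge c$ at some point of $B_3(y)$. By Lemma~\ref{lem:up}, this point lies in a ball of universal radius $2\tau_0\le1$ contained in $\Omega$. That ball is contained in $B_5(y)$.

(b) Choose $\lambda\ge0$ such that $y_1:=y+\lambda\nu(y)$ has distance $1$ from $\Omega$, and let $B\subset\Omega\cap B_5(y_1)$ be a ball of radius $2\tau_0$. If $\lambda\le5$ we are done. Otherwise, the homothety with centre $z_0$ that sends $y_1$ to $y_2:=y+5\nu(y)$ has ratio in $[1/2,1]$. It maps $B$ onto a ball of radius at least $\tau_0$ contained in $B_5(y_2)\subset E$. This ball lies in $\Omega$ by \eqref{star}.
\end{proof}

Given $m\in E\cap B_{4D}$, we use the following segment, which approaches $q$ while staying away from the critical sphere:
\begin{equation}\label{path}
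m_\lambda:=m-\lambda v,\quad0\le\lambda\le\frac L2,\qquad\text{where }L:=|m-q|,\quad v:=\frac{m-q}L-\frac{\nu(m)}2.
\end{equation}
By Lemma~\ref{lem:path}, $1/2\le|v|\le9/8$ and
\begin{equation}\label{pathprop}
h(m_\lambda)\ge\frac{h(m)}2+\frac\lambda4,\qquad\frac v{|v|}\cdot(m_\lambda-q)\ge\frac L3,\qquad L-\lambda\le|m_\lambda-q|\le L-\frac\lambda2.
\end{equation}
In particular, the segment from $m_\lambda$ to $m$ is outward.

\begin{lemma}\label{lem:inward}
There is a universal $c_0>0$ with the following property. Let $K\ge1$, $\tau\ge4$ and $p\in\Sigma$, with $|p-x_0|\le K\tau$ and $|p-q|\ge100\tau$. Then there is $m\in E\cap B_{4D}$ such that, in the notation \eqref{path},
\[
|m-x_0|\le4(K+1)\tau,\qquad0.98\,|p-q|\le L\le1.02\,|p-q|,
\]
and $F_\tau(m_\lambda)\ge c_0-C_K\kappa\tau^N$ whenever $0\le\lambda\le\min\{L/2,K\tau\}$.
\end{lemma}

\begin{proof}
Let $c_0:=\int\psi_{B_{\tau_0}}$, so that $F_\tau\ge c_0$ in $\overline{B_{\tau/4}(p)}$. Note that $100\tau\le|p-q|\le2D$.

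If $h(p)\ge0$, take $m:=p+\frac\tau4\nu(p)$. Otherwise, let $m':=p-\frac\tau4\nu(p)$ and $m:=(m')^*$. In this case $|h(m')|\le|m'-x_0|\le(K+1)\tau$ and $|m-m'|\le3|h(m')|$. Moreover, by \eqref{inv1}, $|m-q|/|m'-q|=a/|m'-z_0|\in[1,1.01]$.

In both cases $m$ has the stated position, $h(m)\ge\tau/4$, and $F_\tau(m)\ge c_0-C_K\kappa\tau^N$, where we use \eqref{refl2} in the second case. It remains to apply Lemma~\ref{lem:mono}, with a larger $K$, to the segment from $m_\lambda$ to $m$.
\end{proof}

\section{Stability results}\label{sec:stab}

The main step towards Theorem~\ref{thm1} is the following bound on the diameter.

\begin{proposition}\label{prop:diam}
There is a universal $\epsilon_0>0$ such that, if \eqref{hyp} and \eqref{norm} hold and $\kappa(1+g)^N\le\epsilon_0$, then $D\le C$.
\end{proposition}

\begin{proof}
All constants below are universal, and $\epsilon_0$ is chosen last.

\medskip\noindent\textbf{Step 1: the local mass is not almost constant.}
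If $F_4(\xi)\ge c_0/2$, then $u\ge c$ somewhere in $B_4(\xi)$. By Lemma~\ref{lem:up}, there is $y\in B_5(\xi)$ with $B_{\tau_1}(y)\subset\Omega$, where $\tau_1\in(0,1]$ is universal. Put $F:=F_{\tau_1}$. Then $\|F\|_{C^2(\R^n)}\le C_1$, and the equation for $u$ gives $(-\Delta)^sF(y)=\tau_1^n\int\eta$. If $F\ge F(y)-c_2$ in $B_{K_1}(y)$, then splitting the singular integral at the radii $\varrho<1$ and $K_1>1$ yields
\[
\tau_1^n\int\eta\le C\big(\varrho^{2-2s}+c_2\varrho^{-2s}+K_1^{-2s}\big).
\]
We fix $\varrho$, $c_2$ and $K_1$, in this order, so that this inequality is false. Thus
\begin{equation}\label{drop}
F_4(\xi)\ge c_0/2\quad\Longrightarrow\quad F(y')\le F(y)-c_2\ \text{ for some }y,y'\in B_{K_1+5}(\xi).
\end{equation}

\medskip\noindent\textbf{Step 2: points of $\Sigma$ near $x_0$ are near $q$.}
Fix an integer $k>2C_1/c_2$, and let $K_2:=100(K_1+5)$ and $K_0:=4(k+1)K_2$. We claim that
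\begin{equation}\label{near}
p\in\Sigma,\quad|p-x_0|\le1000K_0\quad\Longrightarrow\quad|p-q|<K_0.
\end{equation}
Suppose not. Apply Lemma~\ref{lem:inward} with $\tau=4$ and $K=1000K_0$. For $j=1,\dots,k+1$ we have $jK_2\le L/2$ and, if $\epsilon_0$ is small, $F_4(m_{jK_2})\ge c_0/2$. By \eqref{drop}, there are $y_j,y_j'$ within distance $K_2/100$ of $m_{jK_2}$ such that $F(y_j')\le F(y_j)-c_2$.

For $j\le k$, consider the segment from $y_{j+1}'$ to $y_j$. Since $|y_j-y_{j+1}'-K_2v|\le K_2/50$, its direction $b$ satisfies $\big|b-v/|v|\big|\le2/25$. Each of its points $\xi$ is within $K_2/100\le L/400$ of some $m_\lambda$ with $K_2\le\lambda\le L/2$. By \eqref{pathprop}, $h(\xi)\ge1$ and
\[
b\cdot(\xi-q)\ge\frac L3-\frac{2L}{25}-\frac L{400}\ge\frac L4\ge\frac{|\xi-q|}{10}.
\]
So the segment is outward, and it lies within a universal distance of $x_0$. For small $\epsilon_0$, Lemma~\ref{lem:mono} with $\tau=\tau_1$ gives
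\[
F(y_j)\le F(y_{j+1}')+c_2/2\le F(y_{j+1})-c_2/2.
\]
Summing over $j$, we get $F(y_{k+1})\ge kc_2/2>C_1$. This contradiction proves \eqref{near}.

\medskip\noindent\textbf{Step 3: an empty annulus.}
By Lemma~\ref{lem:core}(b), some $p_0\in\Sigma$ satisfies $|p_0-x_0|\le10$. By \eqref{near}, $|p_0-q|<K_0$, and hence $|x_0-q|\le2K_0$. Using \eqref{near} again,
\[
\sigma:=\inf\{|p-q|:\ p\in\Sigma,\ |p-q|\ge K_0\}\in[998K_0,+\infty].
\]
Every point of the annulus $U:=\{K_0+10<|y-q|<\sigma-10\}$ is at distance more than $10$ from $\Sigma$. By Lemma~\ref{lem:core}, the function $\dist(\cdot,\Omega)$ never equals $1$ in $U$, and it exceeds $1$ in the nonempty set $U\cap E$. Since $U$ is connected, $U\cap\Omega=\emptyset$. If $\sigma=+\infty$, this gives $D\le2K_0+20$, as desired.

\medskip\noindent\textbf{Step 4: there is nothing beyond the annulus.}
Suppose that $\sigma<+\infty$, and take $p\in\Sigma$ with $|p-q|=\sigma$. As $U$ separates $p$ from $p_0$, we have $g\ge\sigma/2$. Lemma~\ref{lem:inward} with $\tau=\sigma/100$ and $K=200$ gives
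\[
F_\tau(m_{L/2})\ge c_0-C\kappa g^N\ge c_0-C\epsilon_0>0.
\]
But $0.49\,\sigma\le|m_{L/2}-q|\le0.77\,\sigma$ by \eqref{pathprop}. Hence $B_\tau(m_{L/2})\subset U$ and $F_\tau(m_{L/2})=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Both inequalities in \eqref{main} are invariant under dilations, while a dilation by $\lambda$ multiplies $R^{-s}\max_{\partial G}u$ by $\lambda^s$. So we may assume that $\max_{\partial G}u=R^s$. Then $r\le C$ by Lemma~\ref{lem:up}, which is the second inequality.

Take any $\delta>R^{-s}[u]_{\partial G}$. Since $1+g\le C(1+g/r)$, it suffices to show that
\begin{equation}\label{goal}
\rho(\Omega)\le CD^2(1+g)^N\delta.
\end{equation}
As $\rho(\Omega)\le D$, we may assume that $D(1+g)^N\delta$ is smaller than a universal constant of our choice. Then $u\ge R^s/2$ on $\partial G$, and so $[\log u]_{\partial G}\le2\delta$. With $a:=(n-2s)/(10\delta)$, condition \eqref{hyp} holds and $D(1+g)^N/a\le\epsilon_0$.

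If $t=0$, Proposition~\ref{prop:sweep}(i) gives $\rho(\Omega)\le4D^2/a$. If $t>0$, then $D\le C$ by Proposition~\ref{prop:diam} and $\int u\ge c$ by Lemma~\ref{lem:low}. In this case Proposition~\ref{prop:sweep} gives $\rho(\Omega)\le CD^{N+2}/a\le CD^2/a$. In both cases \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here the constants may also depend on $V$ and $\theta$. Let $\varepsilon:=R^{-s}[u]_{\partial G}$, so that $[\log u]_{\partial G}\le\varepsilon/\theta$.

\medskip\noindent\textbf{Step 1: decomposition into bounded pieces.}
By \eqref{upper}, $\sup u\le C(n,s)(\sigma^{2s}+\sigma^{-n}V\sup u)$ for all $\sigma>0$. Hence $u\le C$ and $\int u\le C$. Let $S:=\{\dist(\cdot,\Omega)=1\}$. By Lemma~\ref{lem:low}, a maximal family of disjoint balls $B_3(y_i)$ with $y_i\in S$ has $k\le C$ elements. The balls $\overline{B_6(y_i)}$ cover $S$.

Two intersecting closed balls are contained in one whose radius is the sum of their radii. Merging repeatedly, we cover $S$ by at most $k$ disjoint closed balls of radius at most $6k$. The complement of their union is connected, unbounded and disjoint from $S$, so it does not meet $\Omega$. Thus $\Omega$ is the union of at most $k$ \emph{pieces} of diameter at most $12k$, each of which is a union of components.

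\medskip\noindent\textbf{Step 2: isolated clusters.}
Let $\Omega'$ be a nonempty union of components. Put $D':=\diam(\Omega')$ and $d':=\dist(\Omega',\Omega\setminus\Omega')$, with $d'=+\infty$ if $\Omega'=\Omega$. Assume that $d'\ge d_0$, for a large constant $d_0\ge5$. We have $\Omega'=G'+B_R$, where $G':=G\cap\Omega'$ and $\partial G'\subset\partial G$. The function $u':=u\one_{\Omega'}\in H_0^s(\Omega')$ solves
\[
(-\Delta)^su'(x)=f(x):=1+c_{n,s}\int_{\Omega\setminus\Omega'}\frac{u(y)}{|x-y|^N}\,dy\quad\text{in }\Omega'.
\]
Here $1\le f\le2$ and $[f]_{\Omega'}\le C(d')^{-N-1}$. Lemma~\ref{lem:low}, applied at a point at distance $1$ from $\Omega'$, gives $\int u'\ge c$. By Corollary~\ref{cor:rough},
\begin{equation}\label{cluster}
\rho(\Omega')\le C_2(D')^{N+2}\big(\varepsilon+(d')^{-N-1}\big),
\end{equation}
and the same bound holds for $D'$ if $\Omega'$ is disconnected.

\medskip\noindent\textbf{Step 3: separation and shape.}
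Fix $K\ge d_0$ with $K^{N+1}\ge2C_2$. Let $i\ne j$ and $d_{ij}:=\dist(\Omega_i,\Omega_j)$. Start from the union $\Omega'$ of the pieces containing $\Omega_i$ and $\Omega_j$. As long as $d'<K(1+D')$, add to $\Omega'$ a nearest remaining piece. After at most $k$ steps we reach a disconnected $\Omega'$ with $d'\ge K(1+D')$ and $D'\le C(1+d_{ij})$. Step~2 gives $D'\le C_2(D')^{N+2}\varepsilon+D'/2$, and so
\[
(1+d_{ij})^{-N-1}\le C\varepsilon.
\]
If $\varepsilon$ is below a small constant, then all $d_{ij}\ge d_0$, and \eqref{cluster} with $\Omega'=\Omega_j$ gives $\rho(\Omega_j)\le C\varepsilon$. Otherwise $\rho(\Omega_j)\le12k\le C\varepsilon$.
\end{proof}

\section{On the optimality of Theorems \ref{thm1} and \ref{thm2}}\label{sec:ex}

In the first three examples $r=1$, and the two sides of the first inequality in \eqref{main} are comparable.

\medskip\noindent\textbf{The exponent and the dependence on $R$.}
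Ellipsoids were used in \cite{DPTV24} to bound the exponent; here we also keep track of $R$. Let $M:=\mathrm{diag}((1+\epsilon)^{-2},1,\dots,1)$ with $\epsilon>0$ small, $\Omega:=\{Mx\cdot x<1\}$, $R\in(0,1/2]$ and $G:=\{x\in\Omega:\dist(x,\partial\Omega)>R\}$. Then $u=\gamma_\epsilon(1-Mx\cdot x)_+^s$, see \cite{AJS21}, and $c\le\gamma_\epsilon\le C$ by comparison with balls. At $x=y-R\nu\in\partial G$, where $\nu$ is the outer normal at $y\in\partial\Omega$,
\[
1-Mx\cdot x=R\big(2|My|-R\,M\nu\cdot\nu\big).
\]
The bracket equals $2-R+O(\epsilon)$ in $C^1(\partial\Omega)$. So $[u]_{\partial G}\le CR^s\epsilon$, while $\rho(\Omega)=\epsilon$. In both theorems, neither the exponent $1$ nor the factor $R^{-s}$ can be improved.

\medskip\noindent\textbf{The gap and the separation.}
As in \cite[Section~7]{CDPPV23}, let $\Omega:=B_1(-Le_1)\cup B_1(Le_1)$ with $L$ large. Let $R\le1/2$, and let $G$ be the union of the concentric balls of radius $1-R$. Since $|\Omega|$ is fixed, $u\le C$. By \eqref{poisson}, in $B:=B_1(Le_1)$ we have $u=(1+H)\psi_B$, with $0\le H\le CL^{-N}$ and $|\nabla H|\le CL^{-N-1}$. As $u$ is even in $x_1$, it follows that $[u]_{\partial G}\le CR^sL^{-N-1}$. On the other hand $\rho(\Omega)$, $D$ and $g$ are comparable to $L$. So the powers $n+2s$ in \eqref{main} and $n+2s+1$ in \eqref{bubbling} cannot be lowered.

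\medskip\noindent\textbf{The diameter and the volume.}
Let $R:=1/2$ and $G:=\{L-\frac12<|x|<L+\frac12\}$, so that $\Omega=\{L-1<|x|<L+1\}$ is connected and $u$ is radial. A smooth function $\varphi$ with values in $[0,1]$, equal to $1$ in $\Omega$ and to $0$ where $\big||x|-L\big|\ge2$, satisfies $(-\Delta)^s\varphi\ge c$ in $\Omega$. Hence $u\le C$ and, by \eqref{poisson}, $|\nabla u|\le C$ where $\big||x|-L\big|\le3/4$.

The inversion in $\partial B_{\sqrt{L^2-1}}$ preserves $\Omega$, and $(-\Delta)^su^*=1+O(1/L)$ in $\Omega$. By comparison, $|u(x^*)-u(x)|\le C/L$. If $|x|=L+\frac12$, then $|x^*|=L-\frac12+O(1/L)$. Therefore $[u]_{\partial G}\le C/L$, while $\rho(\Omega)\ge L$. So the power $2$ in \eqref{connected} cannot be lowered, and the constant in \eqref{bubbling} must depend on $V$.

\medskip\noindent\textbf{The seminorm.}
Let $G:=\{2-\epsilon<|x|<2+\epsilon\}$ and $R:=1-\epsilon$. Then $\Omega=\{1<|x|<3\}$ and the radial function $u$ do not depend on $\epsilon$. For $\alpha\in[0,1)$, the $C^{0,\alpha}$ seminorm of $u$ on $\partial G$ is $O(\epsilon^{1-\alpha})$. So, without further assumptions on $G$, one cannot replace $[u]_{\partial G}$ by any positive power of a H\"older seminorm or of the oscillation.

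\section{Generalizations of Theorems \ref{thm1} and \ref{thm2}}\label{sec:gen}

In the proof of Theorem~\ref{thm2} the deficit is used only in \eqref{chord}, that is, at the endpoints of segments contained in $G$. So that theorem remains true if $[u]_{\partial G}$ is replaced by $\sup_i[u]_{\partial G_i}$, where the $G_i$ are the components of $G$. This is the deficit of \cite[Section~8]{CDPPV23}.

We now turn to the fractional Serrin problem. The regularity assumed below is that of \cite{DPTV26}. It holds when $\partial\Omega$ is smooth, see \cite{Gru15}, and it does not enter the constants.

\begin{theorem}\label{thm3}
Let $\Omega$ be a bounded open set of class $C^2$ and let $u$ solve \eqref{torsion}. Assume that $Q:=u/\dist(\cdot,\partial\Omega)^s$ extends to a $C^1$ function in a neighbourhood of $\partial\Omega$ in $\overline\Omega$. Then
\[
\rho(\Omega)\le C(n,s)\,D^2\Big(1+\frac gr\Big)^{n+2s}\frac{[Q]_{\partial\Omega}}{\max_{\partial\Omega}Q}.
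\]
If $|\Omega|\le V$ and $Q\ge\theta>0$ on $\partial\Omega$, then the left-hand side of \eqref{bubbling} is at most $C(n,s,V,\theta)\,[Q]_{\partial\Omega}$.
\end{theorem}

\begin{proof}
For small $R$, the set $G_R:=\{x\in\Omega:\dist(x,\partial\Omega)>R\}$ satisfies $G_R+B_R=\Omega$. Its boundary is the image of $\partial\Omega$ under $\Psi_R(y):=y-R\nu(y)$, where $\nu$ is the outer normal. As $R\to0$, we have $\Psi_R\to\mathrm{id}$ and $R^{-s}u\circ\Psi_R=Q\circ\Psi_R\to Q$ in $C^1(\partial\Omega)$. Hence $R^{-s}[u]_{\partial G_R}\to[Q]_{\partial\Omega}$ and $R^{-s}\max_{\partial G_R}u\to\max_{\partial\Omega}Q$. We pass to the limit in Theorem~\ref{thm1}, and in Theorem~\ref{thm2} with $\theta/2$ in place of $\theta$.
\end{proof}

\appendix
\section{Geometric remarks}\label{app}

We use the notation of Section~\ref{sec:mono}. For $m\in E\cap B_{10D}$ we write $h:=h(m)$, $\nu:=\nu(m)$, $d:=|m-m^*|$ and $L:=|m-q|$, so that $d/2\le h\le L\le11D$. Expanding $a^2=|(m-z_0)-(m-q)|^2$ gives
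\begin{equation}\label{normal}
(m-q)\cdot\nu=\frac d2+\frac{L^2}{2(a+h)}.
\end{equation}

\begin{lemma}\label{lem:tilt}
If $C_*$ is large enough, there is a universal $c_1>0$ with the following property. Let $m\in E\cap B_{10D}$, let $b$ be a unit vector with $b\cdot(m-q)\ge L/10$, and let $\tilde m:=m+\lambda b$ with $0\le\lambda\le c_1h^2/D$. Then $z:=z(\tilde m,m^*)$ satisfies $|z|\le a-t$ and $0<h_z(\tilde m)\le3h$.
\end{lemma}

\begin{proof}
For small $c_1$ we have $\tilde m\in B:=B_{h/2}(m)$. Let $y:=m^*$. For $x\in B$ we have $h/2\le|x-y|\le3h$, and this gives $h_z(\tilde m)\le|\tilde m-y|\le3h$. Set
\[
\Theta(x):=\frac{a^2-|z(x,y)|^2}a,\qquad\Theta_0(x):=\frac{|x|^2-|y|^2}{|x-y|}=2y\cdot\frac{x-y}{|x-y|}+|x-y|.
\]
In $B$ we have $|\Theta_0|+h|\nabla\Theta_0|+h^2|\nabla^2\Theta_0|\le CD$. By \eqref{centre}, it follows that $|\nabla\Theta-\nabla\Theta_0|\le C\kappa$ in $B$.

Let $\Pi$ be the orthogonal projection onto $\nu^\perp$. Since $\Pi y=\Pi m=\Pi z_0$ and $z_0=(1-t/a)(z_0-q)$, we have $\Pi y=(1-t/a)\Pi(m-q)$. Together with \eqref{normal}, this gives
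\[
\frac d2\nabla\Theta_0(m)=\frac d2\,\nu+\Pi y=m-q+O(\kappa L).
\]
As $L\ge d/2$, we get $b\cdot\nabla\Theta_0(m)\ge1/20$ when $\kappa\le1/C_*$ is small. So on $[m,\tilde m]$ we have $b\cdot\nabla\Theta\ge1/20-C\kappa-Cc_1>0$, provided $C_*$ is large and $c_1$ is small. Hence $\Theta(\tilde m)\ge\Theta(m)$, that is, $|z|\le|z_0|=a-t$.
\end{proof}

\begin{lemma}\label{lem:path}
The segment \eqref{path} satisfies $1/2\le|v|\le9/8$ and \eqref{pathprop}.
\end{lemma}

\begin{proof}
Let $\omega:=(m-q)/L$ and $\alpha:=\omega\cdot\nu\le1$. By \eqref{normal}, $0\le\alpha\le h/L+1/4$. The bounds on $|v|$ follow from $|v|^2=5/4-\alpha$. Those on $|m_\lambda-q|$ follow from $m_\lambda-q=(L-\lambda)\omega+\lambda\nu/2$. Since $x\mapsto|x-z_0|$ is convex, for $\lambda\le L/2$ we have
\[
h(m_\lambda)\ge h-\lambda v\cdot\nu=h+\frac\lambda2-\lambda\alpha\ge\frac h2+\frac\lambda4.
\]
Finally, $v\cdot(m_\lambda-q)=(L-\lambda)(1-\frac\alpha2)+\frac\lambda2(\alpha-\frac12)$ is affine in $\alpha$. It equals $L-5\lambda/4$ at $\alpha=0$ and $L/2-\lambda/4$ at $\alpha=1$. So it is at least $3L/8\ge|v|L/3$.
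\end{proof}

\begin{thebibliography}{CDPPV23}

\bibitem[AJS21]{AJS21}
N.~Abatangelo, S.~Jarohs, and A.~Salda\~na.
Fractional Laplacians on ellipsoids.
{\em Math. Eng.}, 3(5):1--34, 2021.

\bibitem[BNST08]{BNST08}
B.~Brandolini, C.~Nitsch, P.~Salani, and C.~Trombetti.
On the stability of the Serrin problem.
{\em J. Differential Equations}, 245(6):1566--1583, 2008.

\bibitem[Buc16]{Buc16}
C.~Bucur.
Some observations on the Green function for the ball in the fractional Laplace framework.
{\em Commun. Pure Appl. Anal.}, 15(2):657--699, 2016.

\bibitem[CDPPV23]{CDPPV23}
G.~Ciraolo, S.~Dipierro, G.~Poggesi, L.~Pollastro, and E.~Valdinoci.
Symmetry and quantitative stability for the parallel surface fractional torsion problem.
{\em Trans. Amer. Math. Soc.}, 376(5):3515--3540, 2023. arXiv:2110.03286.

\bibitem[CLZ17]{CLZ17}
W.~Chen, Y.~Li, and R.~Zhang.
A direct method of moving spheres on fractional order equations.
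{\em J. Funct. Anal.}, 272(10):4131--4157, 2017.

\bibitem[CMS15]{CMS15}
G.~Ciraolo, R.~Magnanini, and S.~Sakaguchi.
Symmetry of minimizers with a level surface parallel to the boundary.
{\em J. Eur. Math. Soc.}, 17(11):2789--2804, 2015.

\bibitem[CMS16]{CMS16}
G.~Ciraolo, R.~Magnanini, and S.~Sakaguchi.
Solutions of elliptic equations with a level surface parallel to the boundary: stability of the radial configuration.
{\em J. Anal. Math.}, 128:337--353, 2016.

\bibitem[CMV15]{CMV15}
G.~Ciraolo, R.~Magnanini, and V.~Vespri.
Symmetry and linear stability in Serrin's overdetermined problem via the stability of the parallel surface problem.
{\em Preprint arXiv:1501.07531}, 2015.

\bibitem[DPTV24]{DPTV24}
S.~Dipierro, G.~Poggesi, J.~Thompson, and E.~Valdinoci.
Quantitative stability for overdetermined nonlocal problems with parallel surfaces and investigation of the stability exponents.
{\em J. Math. Pures Appl.}, 188:273--319, 2024. arXiv:2308.11203.

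\bibitem[DPTV26]{DPTV26}
S.~Dipierro, G.~Poggesi, J.~Thompson, and E.~Valdinoci.
Quantitative stability for the nonlocal overdetermined Serrin problem.
{\em Adv. Math.}, 503:111243, 2026. arXiv:2309.17119.

\bibitem[FJ15]{FJ15}
M.~M. Fall and S.~Jarohs.
Overdetermined problems with fractional Laplacian.
{\em ESAIM Control Optim. Calc. Var.}, 21(4):924--938, 2015.

\bibitem[FK14]{FK14}
W.~M. Feldman and I.~C. Kim.
Dynamic stability of equilibrium capillary drops.
{\em Arch. Ration. Mech. Anal.}, 211(3):819--878, 2014.

\bibitem[FW12]{FW12}
M.~M. Fall and T.~Weth.
Nonexistence results for a class of fractional elliptic boundary value problems.
{\em J. Funct. Anal.}, 263(8):2205--2227, 2012.

\bibitem[Gru15]{Gru15}
G.~Grubb.
Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators.
{\em Adv. Math.}, 268:478--528, 2015.

\bibitem[MS10]{MS10}
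R.~Magnanini and S.~Sakaguchi.
Nonlinear diffusion with a bounded stationary level surface.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27(3):937--952, 2010.

\bibitem[RS14]{RS14}
X.~Ros-Oton and J.~Serra.
The Dirichlet problem for the fractional Laplacian: regularity up to the boundary.
{\em J. Math. Pures Appl.}, 101(3):275--302, 2014.

\bibitem[Sha12]{Sha12}
H.~Shahgholian.
Diversifications of Serrin's and related symmetry problems.
{\em Complex Var. Elliptic Equ.}, 57(6):653--665, 2012.

\end{thebibliography}

\end{document}
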